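\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Removable matchings in $k$-connected graphs\\ of minimum degree at least $k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a matching of a $k$-connected graph \emph{$k$-removable} if deleting its edges leaves a $k$-connected graph.
We prove that every $k$-connected graph of order $n$ and minimum degree $\delta\ge k+1$ has a $k$-removable matching of size $\min\{\delta,\lfloor n/2\rfloor\}$, unless $n\ge2k+2$ and the graph is the join of a cycle and a graph on $k-1$ vertices.
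This proves a conjecture of Hwang and Kim on minimum degree $k+1$ and extends their theorems on $2$-connected graphs to all $k$.
It also contains a conjecture of Li, Zhou, Fujita, and Mao, and it determines their function $f(k,d)$ for all $d>k\ge1$.
The degree condition, the size of the matching, and the list of exceptions are all best possible.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

We consider only finite simple graphs.
The vertex set, edge set, and minimum degree of a graph $G$ are denoted by $V(G)$, $E(G)$, and $\delta(G)$.
A set $F$ of edges of a $k$-connected graph $G$ is \emph{$k$-removable} if the graph $G-F$ left by its deletion is still $k$-connected.
A matching with $\ell$ edges is an \emph{$\ell$-matching}.
The \emph{join} of two disjoint graphs consists of the two graphs and all edges between them.

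By a theorem of Halin~\cite{halin}, minimum degree $k+1$ forces a $k$-removable edge in a $k$-connected graph, while minimum degree $k$ does not.
Mader~\cite{mader} showed more precisely that every cycle of non-removable edges passes through a vertex of degree $k$.
Degree conditions for larger removable subgraphs are now known for trees, by work of Clay and Jord\'an~\cite{cj} on a conjecture of Hasunuma~\cite{hasunuma}, and for forests, by work of Liu and Ning~\cite{ln}.

The study of removable matchings was started by Li, Zhou, Fujita, and Mao~\cite{lzfm}.
For $d>k\ge1$, they defined $f(k,d)$ as the largest size of a $k$-removable matching that is guaranteed in all $k$-connected graphs with at least $2d$ vertices and minimum degree at least $d$, and they posed the problem of finding it.
They observed that $f(k,d)\le d$ and $f(k,k+1)\le k$.
They also conjectured~\cite[Conjecture~6.3]{lzfm} that $\delta(G)\ge k+2$ forces a $k$-removable matching of size $\min\{\delta(G),\lfloor|V(G)|/2\rfloor\}$, and proved this for $k=1$.

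Two lower bounds are known for general $k$.
Chu, Kim, and Park~\cite{ckp} obtained $f(k,d)\ge d-k$ for $d\ge2k+1$, and Chu~\cite{chu} obtained $f(k,d)\ge\lceil(d+1)/2\rceil$ for $(k,d)\ne(1,2)$.
Under Halin's degree condition, this leaves the range
\[
\left\lceil\frac{k+2}{2}\right\rceil\le f(k,k+1)\le k\qquad(k\ge2).
\]

Hwang and Kim~\cite{hk} settled the case $k=2$.
They showed that $f(2,d)=d$ for $d\ge4$, and that wheels are the only $2$-connected graphs of order at least $6$ and minimum degree at least $3$ without a $2$-removable $3$-matching.
For all $k\ge2$, they conjectured~\cite[Conjecture~5.4]{hk} that a $k$-connected graph of order at least $2k+2$ and minimum degree at least $k+1$ lacks a $k$-removable $(k+1)$-matching only when it is the join of a cycle and a graph on $k-1$ vertices.
For cubic graphs and $k\le2$, sharp bounds in terms of the order were found by Chu and Fujita~\cite{cf}.

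We solve the problem for every connectivity and every order, assuming only Halin's degree condition.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $G$ be a $k$-connected graph of order $n$ with $\delta(G)\ge k+1$.
Then $G$ has a $k$-removable matching of size
\[
\min\left\{\delta(G),\left\lfloor\frac n2\right\rfloor\right\},
\]
unless $n\ge2k+2$ and $G$ is the join of a cycle and a graph on $k-1$ vertices.
In the exceptional case, a largest $k$-removable matching has exactly $k$ edges.
\end{theorem}

For $k=1$ the exceptional graphs are the cycles of length at least $4$.
Each exceptional graph is $k$-connected and has minimum degree exactly $k+1$~\cite[Observation~5.3]{hk}.
Hence Theorem~\ref{thm:main} contains Conjecture~6.3 of~\cite{lzfm}.
At minimum degree $k+1$, which that conjecture does not cover, it proves the conjecture of Hwang and Kim.

\begin{corollary}\label{cor:hk}
Among the $k$-connected graphs with at least $2k+2$ vertices and minimum degree at least $k+1$, those with no $k$-removable $(k+1)$-matching are exactly the joins of a cycle and a graph on $k-1$ vertices.
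\end{corollary}

The theorem also gives every value of $f$.

\begin{corollary}\label{cor:f}
For every $k\ge1$, we have $f(k,k+1)=k$, and $f(k,d)=d$ whenever $d\ge k+2$.
\end{corollary}

The size in Theorem~\ref{thm:main} cannot be increased, even without the requirement of removability, as complete graphs and complete bipartite graphs show.

The proof does not use the contraction method of~\cite{hk}.
We start from a largest removable matching and move its uncovered vertices by exchanging one edge at a time, an operation also used in~\cite{ckp,chu}.
An exchange can fail only at a vertex set with exactly $k$ neighbors.
We keep one uncovered vertex inside such a set, called an \emph{anchor}, and collect further such sets as the other uncovered vertices move.
A count then shows that the anchor can be shifted to a new one of the same size.
Repeated shifts trace out the cycle of an exceptional graph.

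Section~\ref{sec:prelim} contains the facts on vertex cuts that we need.
Anchors are introduced and studied in Section~\ref{sec:anchor}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:questions} raises a question on edge-connectivity.

%=======================================================================
\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}
%=======================================================================

Fix $k\ge1$. All graphs below have the same vertex set $V$, with $|V|=n$.
We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$, and we use the same notation for adding and deleting edges.
For a graph $H$, let $N_H(v)$ be the neighborhood of $v$.
For $X\subseteq V$, let $N_H[X]$ consist of $X$ and all neighbors of its vertices, and put
\[
\sigma_H(X)=|N_H[X]|-|X|.
\]
We write $N_H[v]$ for $N_H[\{v\}]$, and omit the subscript when the graph is clear.
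For all $X,Y\subseteq V$,
\begin{equation}\label{eq:sub}
\sigma(X\cup Y)=\sigma(X)+\sigma(Y)-\sigma(X\cap Y)
-\bigl|(N[X]\cap N[Y])\setminus N[X\cap Y]\bigr|.
\end{equation}

Let $H$ be $k$-connected. Then
\begin{equation}\label{eq:conn}
\sigma_H(X)\ge k\qquad\text{whenever }1\le|X|\le n-k.
\end{equation}
A nonempty set $X$ satisfies $|X|\le n-k$ in each of the following situations, and we use this freely.
\begin{itemize}
\item $N_H[X]\ne V$.
\item Some vertex outside $X$ has only one neighbor in $X$.
\item Some vertex outside $X$ of degree at least $k+1$ has at most two neighbors in $X$.
\end{itemize}

A set $X$ is \emph{tight} in $H$ if $\sigma_H(X)=k$.
By~\eqref{eq:conn}, every set of $n-k$ vertices is tight, and a tight set remains tight in any $k$-connected graph in which its closed neighborhood is no larger.
A \emph{$(v,y)$-branch} is a tight set $Y$ with $v\notin Y$ and $N_H(v)\cap Y=\{y\}$.
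We also call it a \emph{branch at $v$ with root $y$}.

The next two lemmas are versions of the uncrossing arguments behind Mader's theorem~\cite{mader}; see also~\cite[Section~2]{ckp}.
We include their short proofs.

\begin{lemma}\label{lem:tight}
Let $H$ be a $k$-connected graph.
\begin{enumerate}[(i)]
\item If $X$ and $Y$ are intersecting tight sets and $|X\cup Y|\le n-k$, then $X\cup Y$ and $X\cap Y$ are tight, and $N[X\cap Y]=N[X]\cap N[Y]$.
\item If $Y$ is a $(v,y)$-branch, then $Y^\circ=(V\setminus N[Y])+v$ is a $(y,v)$-branch, and $N[Y^\circ]=(V\setminus Y)+y$.
\item If $vy\in E(H)$ and $H-vy$ is not $k$-connected, then $H$ has a $(v,y)$-branch.
\item If $\deg_H(v)\ge k+1$, then branches at $v$ with different roots are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{eq:sub} and~\eqref{eq:conn}.
For (ii), the set $N[Y^\circ]$ is contained in $(V\setminus Y)+y$, which has $|Y^\circ|+k$ elements, so~\eqref{eq:conn} gives equality.
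For (iii), there is a set $S$ of at most $k-1$ vertices such that $vy$ is a bridge of $H-S$.
The side $Y$ of this bridge containing $y$ has $N[Y]\subseteq(Y\cup S)+v$, and so it is a $(v,y)$-branch.
For (iv), if two such branches $X,Y$ intersect, then (i) gives $v\in N[X\cap Y]$.
This is impossible, as $X\cap Y$ contains neither root.
\end{proof}

Let $B$ be a tight set and $v\in B$.
An \emph{exit} of $(B,v)$ is a vertex $p$ for which $B$ is a $(p,v)$-branch.

\begin{lemma}\label{lem:minimal}
Let $H$ be $k$-connected, let $B$ be tight, and let $v\in B$ have degree at least $k+1$.
\begin{enumerate}[(i)]
\item We have $|N[B]\setminus N[v]|\le|B|-2$. In particular, $|B|\ge2$.
\item The pair $(B,v)$ has at most one exit. If $p$ is an exit, then $B-v$ is tight and $N[B-v]=N[B]-p$.
\item Suppose that no proper subset of $B$ containing $v$ is tight.
If $Y$ is a $(v,y)$-branch and $y$ is not an exit of $(B,v)$, then $Y\subseteq N[B]$ and $|Y|<|B|$.
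\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $|N[B]|=|B|+k$ and $|N[v]|\ge k+2$.
Part (ii) follows from~\eqref{eq:conn}, since $N[B-v]$ contains no exit.
For (iii), suppose that $Y\not\subseteq N[B]$.
As $y\in N[B]$, Lemma~\ref{lem:tight}(ii) gives $N[B\cup Y^\circ]\ne V$.
Hence $B\cap Y^\circ$ is a tight set containing $v$.
Thus $B\subseteq Y^\circ$, which makes $y$ an exit.
Therefore $Y\subseteq N[B]$.
Now $Y-y\subseteq N[B]\setminus N[v]$, and (i) gives $|Y|<|B|$.
\end{proof}

We also need to uncross two sets that come from slightly different graphs.
Say that a graph $F$ is \emph{$k$-connected to} a vertex $y$ if $\sigma_F(E)\ge k$ for every nonempty $E\subseteq V$ with $y\notin N_F[E]$.
A $k$-connected graph is $k$-connected to each of its vertices.

\begin{lemma}\label{lem:exchange}
Let $J$ be a graph, let $X,P\subseteq V$, and let $y\in X\cap P$.
Suppose that $\sigma_J(X)\le k$, $\sigma_J(P)\le k$, and $\sigma_J(X\cap P)\ge k+1$.
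Put $E=V\setminus N_J[X\cup P]$.
\begin{enumerate}[(i)]
\item If $J$ is $k$-connected to $y$, then $E=\varnothing$.
\item Let $h,q,w\in V-y$ be distinct, with $q\in N_J(y)$.
If $J+hw$ and $J+qw$ are both $k$-connected to $y$ and $E\ne\varnothing$, then
\[
w\in E,\qquad h,q\in X\cup P,\qquad N_J[E]=V\setminus(X\cup P),\qquad \sigma_J(E)=k-1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:sub}, $\sigma_J(X\cup P)\le k-1$.
The set $N_J[E]$ is contained in $V\setminus(X\cup P)$, which avoids $y$ and has $|E|+\sigma_J(X\cup P)$ elements.
Thus $\sigma_J(E)\le k-1$, proving (i).
In (ii), adding either edge must raise $\sigma(E)$ to at least $k$, and one edge raises it by at most one.
Hence equality holds above, and each of $hw$ and $qw$ has one end in $E$ and the other in $X\cup P$.
Since $q\notin E$, the assertion follows.
\end{proof}

%=======================================================================
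\section{Minimum anchors}\label{sec:anchor}
%=======================================================================

In this section and the next, $G$ is a $k$-connected graph on $V$ with $\delta=\delta(G)\ge k+1$, and $m$ is the largest size of a $k$-removable matching of $G$.
We assume that
\begin{equation}\label{eq:small}
m<\min\{\delta,\lfloor n/2\rfloor\}.
\end{equation}

A $k$-removable $m$-matching is called \emph{optimal}.
Let $M$ be optimal.
A \emph{hole} of $M$ is a vertex not covered by $M$.
There are $n-2m\ge2$ holes, and each has the same neighbors in $G-M$ as in $G$.
The mate in $M$ of a covered vertex $w$ is denoted by $w'$.
For a hole $v$ and a covered vertex $w\in N_G(v)$, put
\[
M^{vw}=M-ww'+vw.
\]
This exchange moves the hole from $v$ to $w'$.
A neighbor $w$ of a hole $v$ is \emph{free} for $v$ if $w$ is covered and $M^{vw}$ is optimal.
Otherwise, $w$ is \emph{blocked} for $v$.

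\begin{observation}\label{obs:blocked}
If $w$ is blocked for $v$, then $H=G-M$ has a $(v,w)$-branch $Y$ with $N_G[w]\subseteq N_H[Y]$. In particular, $|Y|\ge2$.
\end{observation}
\begin{proof}
Put $H^+=H$ if $w$ is a hole, and $H^+=H+ww'$ otherwise.
In both cases $H^+-vw$ is not $k$-connected, so $H^+$ has a $(v,w)$-branch $Y$.
By~\eqref{eq:conn}, $N_H[Y]=N_{H^+}[Y]$.
This set contains $N_G[w]$, which has at least $k+2$ elements.
\end{proof}

An \emph{anchor} is a triple $(M,u,A)$ such that $M$ is optimal, $A$ is tight in $G-M$, the vertex $u\in A$ is a hole, and some hole outside $A$ has no neighbor in $A-u$.
For instance, if $v$ and $y$ are holes and $Y$ is a $(v,y)$-branch of $G-M$, then $(M,y,Y)$ is an anchor.
An anchor is \emph{minimum} if $|A|$ is least among all anchors.

Let $(M_0,u,A)$ be a minimum anchor.
If $G$ has no anchor, let instead $M_0$ be any optimal matching, let $u$ be one of its holes, and put $A=\varnothing$.
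The arguments below cover this case too, and Proposition~\ref{prop:short} will exclude it.

Two matchings \emph{agree on} a vertex set $S$ if they have the same edges incident with $S$.
An optimal matching $M$ is \emph{admissible} if it agrees with $M_0$ on $A+u$.
The edges of $G-M$ incident with $A$ are the same for all admissible $M$, so we may write $N[A]$ for $N_{G-M}[A]$.
Let $p$ be the exit of $(A,u)$, if there is one, and put
\[
Z=\begin{cases}N_G(u)-p&\text{if $p$ exists,}\\ N_G(u)&\text{otherwise,}\end{cases}
\qquad\qquad L=N[A]\setminus N_G[u].
\]
A hole outside $A+u$ with no neighbor in $A-u$ is an \emph{outer hole}.
If $A\ne\varnothing$, then Lemma~\ref{lem:minimal}(i) and the minimality of the anchor give, for every admissible $M$,
\begin{equation}\label{eq:anchor}
|L|\le|A|-2,\qquad\text{and}\qquad
\sigma_{G-M}(A_1)\ge k+1\quad\text{whenever }u\in A_1\subsetneq A.
\end{equation}

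In the four lemmas of this section, $M$ is admissible and $H=G-M$.
The first describes the only way in which an outer hole can move into $Z$ through a vertex outside $A$.

\begin{lemma}\label{lem:link}
No vertex of $Z$ is a hole.
Moreover, let $v$ be an outer hole, let $y\notin A$ be free for $v$, and suppose that $x=y'\in Z$.
Then $x\in A$, $y\notin N[A]$, the matching $M^{ux}$ is optimal, and there is a set $X$ with the following properties.
\begin{enumerate}[(i)]
\item $X$ is a $(u,x)$-branch of $G-M^{vy}$ and a $(v,y)$-branch of $G-M^{ux}$.
\item $E=X\setminus N[A]$ is a $(v,y)$-branch of $H$, and $X\setminus A\subseteq N_H[E]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\in Z$ is a hole, then $H$ has a $(u,x)$-branch $X$, and $(M,x,X)$ is an anchor.
Thus $A\ne\varnothing$, and Lemma~\ref{lem:minimal}(iii) gives $|X|<|A|$, a contradiction.

Now let $v,y,x$ be as stated, and put $H^*=G-M^{vy}=H+xy-vy$.
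As $u$ and $x$ are adjacent holes of $M^{vy}$, there is a $(u,x)$-branch $X$ of $H^*$.
Each such branch gives an anchor. Hence $A\ne\varnothing$, and
\begin{equation}\label{eq:large}
\text{every $(u,x)$-branch of $H^*$ has at least $|A|$ vertices.}
\end{equation}
Since $X\cap N[A]\subseteq L+x$, it follows from~\eqref{eq:anchor} that $E=X\setminus N[A]$ is nonempty.

Let $P=X^\circ$, taken in $H^*$, and let $J=H-vy=H^*-xy$.
Since $v,y\notin A$ and $x,y\notin P$, we have $N_J[A]=N[A]$ and $N_J[P]=(V\setminus X)+x$.
Thus $\sigma_J(A)=\sigma_J(P)=k$ and $E=V\setminus N_J[A\cup P]$.
If $A\subseteq P$, then $x$ is the exit of $(A,u)$, contrary to $x\in Z$.
So $\sigma_J(A\cap P)\ge k+1$ by~\eqref{eq:anchor}.
Apply Lemma~\ref{lem:exchange}(ii) to $A$ and $P$, their common vertex $u$, and the edges $vy$ and $xy$.
We obtain
\[
y\in E,\qquad x\in A,\qquad v\in P,\qquad N_J[E]=V\setminus(A\cup P),\qquad\sigma_J(E)=k-1.
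\]
This proves (ii).

Suppose that $x$ is blocked for $u$ with respect to $M$.
Then $H$ has a $(u,x)$-branch $D$ with $y\in N_H[D]$.
By Lemma~\ref{lem:minimal}(iii), $D\subseteq N[A]$ and $|D|<|A|$.
In particular $y\notin D$, so $D$ is also a $(u,x)$-branch of $H^*$, contrary to~\eqref{eq:large}.
Thus $M^{ux}$ is optimal.
Finally, $v\notin N_{H^*}[X]$ because $v\in P-u$.
Hence $X$ is a $(v,y)$-branch of $G-M^{ux}=H^*+vy-ux$.
\end{proof}

In the situation of Lemma~\ref{lem:link}, a set $X$ satisfying (i) and (ii) is called a \emph{link} for $(v,y)$.
The link is \emph{short} if $X\setminus N[A]=\{y\}$.

\begin{lemma}\label{lem:short}
Let $X$ be a short link for $(v,y)$, and let $x=y'$.
\begin{enumerate}[(i)]
\item We have $X=L\cup\{x,y\}$. The triples $(M^{vy},x,X)$ and $(M^{ux},y,X)$ are minimum anchors, with exits $u$ and $v$, respectively.
\item The vertex $u$ has exactly $1+|L\setminus A|$ neighbors in $A$.
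\item Every $z\in L\setminus A$ is adjacent to $y$ in $H$, lies outside $N_G[v]$, and belongs to no branch of $H$ at $v$ with root different from $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both triples in (i) are anchors, so $|X|\ge|A|$.
As $X\subseteq L\cup\{x,y\}$, it follows from~\eqref{eq:anchor} that $X=L\cup\{x,y\}$, $|X|=|A|$, and $|L|=|A|-2$.
This gives (i).
It also gives (ii), because $u$ has $|A|-1-|L\cap A|$ neighbors in $A$.

The first two assertions of (iii) are immediate from the definition of a link.
Suppose that $z$ lies in a $(v,w)$-branch $Y$ of $H$ with $w\ne y$.
Then $y\in N_H[Y]\setminus Y$, so $Y$ is also a $(v,w)$-branch of $G-M^{ux}=H+xy-ux$.
It meets $X$, contrary to Lemma~\ref{lem:tight}(iv).
\end{proof}

\begin{lemma}\label{lem:exit}
Suppose that $p$ exists and that $M$ has an outer hole.
Then every vertex of $A-u$ is covered by $M$.
For each $z\in A-u$ with $z'\in Z$, there is a set $D_z$ meeting $L$, such that the sets $D_z$ are disjoint from each other and from every link of $M$.
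\end{lemma}
\begin{proof}
By Lemma~\ref{lem:minimal}(ii), $A-u$ is tight and $N_H[A-u]=N[A]-p$.
A hole $z\in A-u$ would give the smaller anchor $(M,z,A-u)$.

Let $z\in A-u$ with $z'\in Z$.
If $z'$ is free for $u$, then $A-u$ remains tight in $G-M^{uz'}$, since $z'\in N_H[A-u]$.
Then $(M^{uz'},z,A-u)$ is a smaller anchor.
Thus $z'$ is blocked for $u$, and $H$ has a $(u,z')$-branch $D_z$ with $|D_z|\ge2$.
By Lemma~\ref{lem:minimal}(iii), $D_z-z'\subseteq L$.
These branches are pairwise disjoint by Lemma~\ref{lem:tight}(iv).

Let $X$ be a link for $(v,y)$, and let $x=y'$.
Since $y\notin N[A]$, we have $x\ne z'$, and $D_z$ contains neither $x$ nor $y$.
Hence $D_z$ is a $(u,z')$-branch of $G-M^{vy}$, and it avoids $X$ by Lemma~\ref{lem:tight}(iv).
\end{proof}

The last lemma of this section lets us work in $H+xy-ux$ even when that graph is not $k$-connected.

\begin{lemma}\label{lem:transfer}
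Let $xy\in M$ with $x\in A\cap Z$ and $y\notin N[A]$, and put $F=H+xy-ux$.
For $E\subseteq V-x$, let $\widehat E=E\cup A$ if $u\in E$, and $\widehat E=E$ otherwise.
Then $\sigma_H(\widehat E)\le\sigma_F(E)$.
Moreover, $F$ is $k$-connected to $y$.
\end{lemma}
\begin{proof}
If $u\notin E$, then $N_H[E]\subseteq N_F[E]$.
If $u\in E$, then $\sigma_H(E)\le\sigma_F(E)+1$, while $\sigma_H(E\cap A)\ge k+1$ by~\eqref{eq:anchor}.
So~\eqref{eq:sub} gives $\sigma_H(E\cup A)\le\sigma_F(E)$.
Now let $E$ be any nonempty set with $y\notin N_F[E]$.
Then $x\notin E$ and $y\notin N_H[\widehat E]$, and hence $\sigma_F(E)\ge\sigma_H(\widehat E)\ge k$.
\end{proof}

%=======================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%=======================================================================

We keep assumption~\eqref{eq:small} and the notation of Section~\ref{sec:anchor}.
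Most of the work lies in the following proposition.
The theorem will be deduced by applying it to a sequence of anchors.

\begin{proposition}\label{prop:short}
The graph $G$ has an anchor.
For every minimum anchor $(M_0,u,A)$, there is an admissible matching with an outer hole $v$ such that one of the following holds.
\begin{enumerate}[(a)]
\item There are short links for $(v,y_1)$ and $(v,y_2)$, where $y_1\ne y_2$.
\item There is a short link for some pair $(v,y)$, and we have $L\subseteq A$ and $m=\delta-1$.
\end{enumerate}
\end{proposition}

\subsection{Finding short links}

Throughout this subsection, we suppose that neither (a) nor (b) holds for any admissible matching and any outer hole.
This is automatic when $A=\varnothing$, as there are no links in that case.
We shall reach a contradiction.

Let $h$ be a hole of an optimal matching $M$.
A neighbor $w$ of $h$ is \emph{light} for $h$ if $G-M$ has no $(h,w)$-branch with more than one vertex.
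Light neighbors are free, by Observation~\ref{obs:blocked}.

Consider a quadruple $(M,\Omega,\Lambda,t)$ in which $M$ is admissible, $\Omega\supseteq A$ is a union of $t$ tight sets of $G-M$, and $\Lambda\subseteq V$.
Its \emph{matchings} are the optimal matchings that agree with $M$ on $\Omega+u$.
They all give the same closed neighborhood $N[\Omega]$.
We call the quadruple a \emph{system} if
\[
|\Lambda|\le|\Omega|-t
\]
and each of its matchings has the following two properties.
\begin{enumerate}[(S1)]
\item Every hole in $N[\Omega]-u$ belongs to $\Lambda$.
\item If $h\notin\Omega$ is an outer hole, $w\notin\Omega$ is light for $h$, and $w'\in N[\Omega]$, then $w'\in\Lambda\cup Z$.
\end{enumerate}
Thus a system records that few vertices of $N[\Omega]$ are available to the holes.
Replacing $M$ by another matching of the system again gives a system.
A system is \emph{open} if one of its matchings has a hole outside $N[\Omega]+u$.

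\begin{lemma}\label{lem:open}
Let $(M,\Omega,\Lambda,t)$ be a system, and let $v\notin\Omega$ be an outer hole of $M$.
The system is open in each of the following cases.
\begin{enumerate}[(i)]
\item The vertex $v$ has exactly one neighbor in $\Omega$.
\item The vertex $v$ has exactly two neighbors in $\Omega$, all branches of $G-M$ at $v$ with root outside $\Omega$ are disjoint from $\Omega$, and one of these branches has at least five vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the system is not open.
Then the $n-2m-1$ holes of $M$ other than $u$ lie in $\Lambda$.
If $w\notin\Omega$ is light for $v$, then $w'\in N[\Omega]$, since otherwise $M^{vw}$ is a matching of the system with the hole $w'$ outside $N[\Omega]+u$.
Hence $w'\in\Lambda\cup Z$.
If $w'\in Z$, then Lemma~\ref{lem:link} gives a link for $(v,w)$, and this link is short because $w$ is light.

Let $r=|N_G(v)\cap\Omega|$ and $\rho=|V\setminus(\Omega\cup N_G[v])|$.
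Among the neighbors $w\notin\Omega$ of $v$, let $b$ be the number that are not light, and let $\beta$ be the number that are light and satisfy $w'\in Z$.
Since (a) fails, $\beta\le1$.
The remaining neighbors outside $\Omega$ have their mates in $\Lambda$, so
\[
\deg_G(v)\le r+b+\beta+(|\Omega|-t)-(n-2m-1).
\]
We also have $\deg_G(v)=r+n-|\Omega|-1-\rho$.
Adding these gives
\begin{equation}\label{eq:count}
\beta\ge2(\delta-m)-2r+(t+\rho-b).
\end{equation}

For each of the $b$ neighbors $w\notin\Omega$ that are not light, choose a largest $(v,w)$-branch $Y_w$.
These branches are pairwise disjoint, and each has at least two vertices.
In case (ii), we have $t\ge1$ and $\rho\ge b+3$, so~\eqref{eq:count} gives $\beta\ge2$, a contradiction.

Consider case (i).
By a \emph{piece} we mean one of the $t$ tight sets forming $\Omega$, or one of the $\rho$ single vertices outside $\Omega\cup N_G[v]$.
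A piece containing the neighbor of $v$ in $\Omega$ is a branch at $v$, so it meets no $Y_w$.
Any piece meeting $Y_w$ is therefore contained in $Y_w$, by Lemma~\ref{lem:tight}(i) and the maximality of $Y_w$.
Since $|Y_w|\ge2$, each $Y_w$ contains a piece.
Thus $t+\rho\ge b+1$, and~\eqref{eq:count} forces
\[
\beta=1,\qquad m=\delta-1,\qquad t+\rho=b+1.
\]
In particular, there is a short link for $(v,y)$, where $y\notin\Omega$ is light, and every piece lies in a branch at $v$ whose root is not $y$.
The pieces cover $V\setminus N_G[v]$, so Lemma~\ref{lem:short}(iii) gives $L\subseteq A$.
Now (b) holds, a contradiction.
\end{proof}

An open system exists.
If $A=\varnothing$, take $(M_0,\varnothing,\varnothing,0)$.
Otherwise, take $(M_0,A,\Lambda,1)$, where $\Lambda$ consists of $L$ together with $p$ if it exists.
This is a system by~\eqref{eq:anchor} and the first assertion of Lemma~\ref{lem:link}.
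An outer hole of $M_0$ either lies outside $N[A]$ or has exactly one neighbor in $A$, so the system is open by Lemma~\ref{lem:open}(i).

Choose an open system $(M,\Omega,\Lambda,t)$ with $|\Omega|$ maximum.
Keeping $\Omega$, $\Lambda$, and $t$ fixed, choose $M$ among the matchings of the system, a hole $v\notin N[\Omega]+u$ of $M$, and a tight set $B$ of $G-M$ containing $v$, so that $|B|$ is minimum.
Put $H=G-M$.

\begin{lemma}\label{lem:absorb}
Let $K$ be a tight set of $H$ that meets $\Omega$, avoids $v$, and contains at most two neighbors of $v$.
Then $(M,\Omega\cup K,\Lambda^+,t)$ is a system for some $\Lambda^+$.
Consequently, no branch of $H$ at $v$ meets $\Omega$.
\end{lemma}
\begin{proof}
The set $K$ meets one of the $t$ tight sets forming $\Omega$, and their union is tight by Lemma~\ref{lem:tight}(i).
So $\Omega\cup K$ is a union of $t$ tight sets.
By~\eqref{eq:conn},
\[
|N_H[K]\setminus N[\Omega]|\le|N_H[K]|-|N_H[K\cap\Omega]|\le|K\setminus\Omega|.
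\]
Hence $\Lambda^+=\Lambda\cup(N_H[K]\setminus N[\Omega])$ has the required properties.
If $K$ were a branch at $v$, then the new system would be open by Lemma~\ref{lem:open}(i), contrary to the maximality of $|\Omega|$.
\end{proof}

Let $R$ be the set of neighbors $y$ of $v$ such that $y$ is a hole of $M$ or $y'\in Z$.
Put
\[
R_1=\{y\in R: y\text{ is covered},\ y'\in A,\ y\notin N[A]\},\qquad R_0=R\setminus R_1.
\]
We next show that a small branch rooted in $R$ could also be added to the system.

\begin{lemma}\label{lem:add}
The graph $H$ has no $(v,y)$-branch $Y$ of any of the following types.
\begin{enumerate}[(I)]
\item $y\in R_0$, $|Y|<|B|$, and $N_G[y]\subseteq N_H[Y]$.
\item $y\in R_1$, $|Y|+|A|<|B|$, and $N_G[y]\subseteq N_H[Y]$.
\item $y\in R_1$, $|Y|+|A|<|B|$, $|Y|\ge2$, $Y\cap N[A]=\varnothing$, and $Y+y'$ is a link for $(v,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Y$ is such a branch. If $y$ is covered, write $x=y'$.
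By Lemma~\ref{lem:absorb}, $Y\cap\Omega=\varnothing$.
Put
\[
\Omega^+=\Omega\cup Y,\qquad
Q=N_G[y]\setminus(N[\Omega]+v),\qquad
\Lambda^+=\Lambda\cup\bigl(N_H[Y]\setminus(N[\Omega]\cup Q)\bigr).
\]
We show that $(M,\Omega^+,\Lambda^+,t+1)$ is a system.
It is then open by Lemma~\ref{lem:open}(i), contrary to the maximality of $|\Omega|$.

\medskip
\noindent\emph{Step 1: the size of $\Lambda^+$.}
We need $|\Lambda^+\setminus\Lambda|\le|Y|-1$.
In types (I) and (II), this set is contained in $(N_H[Y]\setminus N_G[y])+v$, which has at most $(|Y|+k)-(k+2)+1$ elements.

In type (III), the closed neighborhood of $Y+x$ in $G-M^{ux}$ has $|Y|+k+1$ elements.
It contains $N_H[Y]$, and also the set $N_H[x]-u\subseteq N[A]$ of size at least $k$.
Hence $N_H[Y]\setminus N[A]=Y+v$.
Moreover, $y$ has a neighbor in $Y$, since otherwise $N_H[Y-y]$ misses $y$ and $v$, contrary to~\eqref{eq:conn}.
Thus two vertices of $Y+v$ lie in $N[\Omega]\cup Q$, as required.

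\medskip
\noindent\emph{Step 2: a hole in $Q$.}
Suppose that (S1) or (S2) fails for a matching $M_1$ of the new quadruple.
Since $M_1$ is also a matching of the old system, there is a vertex $q\in Q-u$ for which one of the following holds.
\begin{itemize}
\item The vertex $q$ is a hole of $M_1$. In this case, put $M_2=M_1$.
\item We have $qw\in M_1$, where $w\notin\Omega^+$ is light for an outer hole $h\notin\Omega^+$ of $M_1$. In this case, put $M_2=M_1^{hw}$.
\end{itemize}
Write $H_i=G-M_i$.
In both cases, $M_2$ is a matching of the old system with the hole $q\notin N[\Omega]+u$.
By the choice of $B$ and by~\eqref{eq:conn},
\begin{equation}\label{eq:lowest}
|S|\ge|B|\qquad\text{whenever }q\in S\text{ and }\sigma_{H_2}(S)\le k.
\end{equation}
We shall construct a set violating~\eqref{eq:lowest}.

If $q=y$, then either $y$ is a hole or its mate $w$ lies outside $A$, so $Y$ has type (I).
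Then $N_{H_2}[Y]\subseteq N_H[Y]$, and $Y$ itself violates~\eqref{eq:lowest}.
Thus $q\in N_G(y)$.
In particular, $M$, $M_1$, and $M_2$ agree on $\{y\}$.
For $i=1,2$, put
\[
F_i=\begin{cases}
H_i&\text{in type (I), if $y$ is a hole,}\\
H_i+xy&\text{in type (I), if $y$ is covered,}\\
H_i+xy-ux&\text{in types (II) and (III).}
\end{cases}
\]
In types (II) and (III), define $\widehat S$ for $S\subseteq V-x$ as in Lemma~\ref{lem:transfer}.
In type (I), put $\widehat S=S$ for all $S$.
In every type, $F_i$ is $k$-connected to $y$, and
\begin{equation}\label{eq:hat}
\sigma_{H_i}(\widehat S)\le\sigma_{F_i}(S)
\end{equation}
whenever $\widehat S$ is defined.
Let $J=F_1=F_2$ if $M_2=M_1$, and let $J=F_1-hw=F_2-qw$ otherwise.
Note that $N_J[y]=N_G[y]$.

\medskip
\noindent\emph{Step 3: two sets containing $y$.}
Let $X=Y$ in types (I) and (II), and $X=Y+x$ in type (III).
Since $M_1$ agrees with $M$ on $X\subseteq\Omega^+$, we have $\sigma_J(X)\le\sigma_{F_1}(X)\le k$.
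Also, $v\notin X$ and $N_G(v)\cap X=\{y\}$.

There is likewise a set $P$ with
\[
\sigma_J(P)\le\sigma_{F_2}(P)\le k,\qquad q\notin P,\qquad N_G(q)\cap P=\{y\}.
\]
Indeed, if $y$ is blocked for the hole $q$ of $M_2$, take the branch given by Observation~\ref{obs:blocked}.
If $y$ is free for $q$, then Lemma~\ref{lem:link} shows that $y\in R_1$, and we take a link for $(q,y)$.

Let $I=X\cap P$. We claim that $\sigma_J(I)\ge k+1$.
Put $I_0=(I\cap Y)-y$, and suppose first that $I_0\ne\varnothing$.
Every edge of $H$ incident with $Y$ belongs to $J$, so $N_J[I]$ contains $N_H[I_0]$, a set of at least $|I_0|+k$ vertices.
It also contains $v$ and $q$, which are not in $N_H[I_0]$.
This proves the claim if $I\subseteq Y$.
Otherwise we are in type (III) and $I=I_0\cup\{x,y\}$.
Then $x$ is one more vertex outside $N_H[I_0]$, because $Y\cap N[A]=\varnothing$, and the claim again follows.

If $I=\{y\}$, the claim holds since $\deg_G(y)\ge k+1$.
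The remaining possibility is $I=\{x,y\}$ in type (III).
Here $N_J[I]$ contains $N_G[x]-u$, $v$, and $q$.
As $N_G[x]\subseteq N[A]+y$, these are at least $k+3$ vertices.
This proves the claim.

\medskip
\noindent\emph{Step 4: the contradiction.}
Let $E=V\setminus N_J[X\cup P]$. We show that $|E|\le1$.
Suppose that $E\ne\varnothing$.
By Lemma~\ref{lem:exchange}, we have $M_2\ne M_1$, $w\in E$, $h\notin N_J[E]$, and $\sigma_{F_1}(E)=k$.
Since $E$ contains no neighbor of $y$, the set $\widehat E$ is defined.
The only neighbor of $h$ in $E$ is $w$, and the outer hole $h$ has no neighbor in $\widehat E\setminus E\subseteq A-u$.
By~\eqref{eq:hat}, $\widehat E$ is an $(h,w)$-branch of $H_1$.
As $w$ is light, $E=\{w\}$.

Finally, put $C=(V\setminus N_{F_2}[P])+q$.
Since $N_{F_2}[C]\subseteq(V\setminus P)+y$, we have $\sigma_{F_2}(C)\le\sigma_{F_2}(P)\le k$.
Every vertex of $C-q$ lies outside $N_J[P]\supseteq N_G[y]$.
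Hence $\widehat C$ is defined, and $C-q\subseteq E\cup(N_J[X]\setminus N_G[y])$.
Therefore
\[
|C|\le1+1+(|X|+k)-(k+2)=|X|.
\]
In type (I), this gives $|\widehat C|\le|Y|<|B|$.
In types (II) and (III), it gives $|\widehat C|\le|X|+|A|-1\le|Y|+|A|<|B|$.
But $q\in\widehat C$, and $\sigma_{H_2}(\widehat C)\le k$ by~\eqref{eq:hat}.
This contradicts~\eqref{eq:lowest}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We begin with the usual degree count for augmenting paths of length three.
Let $A'$ be the set of mates of the covered vertices of $A$.
Since $v$ has no neighbor in $A$, each vertex of $N_G(v)\setminus R$ has a mate outside $Z\cup A'$.
All vertices of $Z\cup A'$ are covered, so
\begin{equation}\label{eq:R}
|R|\ge\delta-2m+|Z|+|A'\setminus Z|.
\end{equation}
As $R_1\subseteq A'\setminus Z$, we obtain $|R_0|\ge\delta-2m+|Z|$.
This is at least $2(\delta-m)-1$, and it is at least $2(\delta-m)$ if $p$ does not exist.

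By Lemma~\ref{lem:link}, every $y\in R_0$ is blocked for $v$.
The $(v,y)$-branch given by Observation~\ref{obs:blocked} is not of type (I), so it has at least $|B|$ vertices.
By Lemma~\ref{lem:minimal}(iii), $y$ is the unique exit of $(B,v)$.
It follows that $R_0$ consists of a single vertex $c$, that $m=\delta-1$, and that $p$ exists.
In particular, $A\ne\varnothing$.
Moreover, \eqref{eq:R} gives
\begin{equation}\label{eq:R1}
|R_1|\ge|A'\setminus Z|.
\end{equation}

The set $B^\circ=(V\setminus N_H[B])+c$ is a branch at $v$, so it avoids $A$ by Lemma~\ref{lem:absorb}.
Thus $A\subseteq N_H[B]\setminus N_G[v]$, and $|B|\ge|A|+2$ by Lemma~\ref{lem:minimal}(i).
If $Y$ is a $(v,y)$-branch with $y\ne c$, then $Y-y$ is a subset of $N_H[B]\setminus N_G[v]$ disjoint from $A$.
The same lemma then gives $|Y|+|A|<|B|$.

Let $y\in R_1$.
Since there is no branch of type (II), $y$ is free for $v$.
Let $X_y$ be a link for $(v,y)$.
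Suppose that $X_y\cap L=\varnothing$.
Then $X_y=Y+y'$, where $Y=X_y\setminus N[A]$ is a $(v,y)$-branch.
As $Y$ is not of type (III), it is a single vertex.
So $X_y$ is short, $L=\varnothing$ by Lemma~\ref{lem:short}(i), and (b) holds, a contradiction.
Hence each $X_y$ meets $L$.

Lemma~\ref{lem:exit} shows that $|A'|=|A|-1$ and supplies $|A'\cap Z|$ further sets $D_z$ meeting $L$.
By~\eqref{eq:R1}, the sets $X_y$ and $D_z$ number at least $|A|-1>|L|$, so two of them intersect.
By Lemma~\ref{lem:exit}, these are links $X_{y_1}$ and $X_{y_2}$ with $y_1\ne y_2$.
Put $x_i=y_i'$ and $K=X_{y_1}\cup X_{y_2}$.

We have $\sigma_H(X_{y_i})\le k+1$ for $i=1,2$.
Both $u$ and $v$ lie in $N_H[X_{y_1}]\cap N_H[X_{y_2}]$, and neither lies in $N_H[X_{y_1}\cap X_{y_2}]$.
So~\eqref{eq:sub} gives
\[
\sigma_H(K)\le2(k+1)-k-2=k.
\]
Since $N_G(v)\cap K=\{y_1,y_2\}$, the set $K$ is tight.
It meets $\Omega$ in $x_1$, so Lemma~\ref{lem:absorb} gives a system $(M,\Omega\cup K,\Lambda^+,t)$.

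We check that Lemma~\ref{lem:open}(ii) applies to this system.
Let $Y$ be a branch of $H$ at $v$ with root outside $\{y_1,y_2\}$.
It avoids $\Omega$, so it contains neither $x_i$ nor $y_i$.
Hence it is also a branch at $v$ in $G-M^{ux_i}$, and it avoids $X_{y_i}$ by Lemma~\ref{lem:tight}(iv).
Thus $Y$ avoids $\Omega\cup K$.
Furthermore, $A$ contains $u,x_1,x_2$, so the $(v,c)$-branch found above has at least $|B|\ge|A|+2\ge5$ vertices.
The new system is therefore open, contrary to the maximality of $|\Omega|$.
\end{proof}

\subsection{From short links to a cycle}

It remains to use the fact that each short link is itself the tight set of a minimum anchor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\eqref{eq:small}. We prove that $G$ is exceptional and that $m=k$.

We first show that $L\subseteq A$ for every minimum anchor.
Suppose that $(M_0,u,A)$ is a minimum anchor with $L\not\subseteq A$.
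By Proposition~\ref{prop:short}, some admissible matching $M$ has short links
\[
X_i=L\cup\{x_i,y_i\}\qquad(i=1,2)
\]
for $(v,y_1)$ and $(v,y_2)$, where $y_1\ne y_2$ and $x_i=y_i'$.
By Lemma~\ref{lem:short}(i),
\[
\mathcal A_1=(M^{vy_1},x_1,X_1)\qquad\text{and}\qquad\mathcal A_2=(M^{ux_2},y_2,X_2)
\]
are minimum anchors, and $\mathcal A_2$ has exit $v$.
Let $L_i$ and $Z_i$ be the sets $L$ and $Z$ defined for $\mathcal A_i$.

By Lemma~\ref{lem:short}(iii), $y_2$ is joined to a vertex of $L\setminus A\subseteq X_1$ by an edge of $G-M$, and this edge also belongs to $G-M^{vy_1}$.
On the other hand, $y_2\notin X_1$, and $x_1y_2\notin E(G)$ because $y_2\notin N[A]$ and $x_1y_2\notin M$.
Hence $y_2\in L_1\setminus X_1$.
So alternative (a) of Proposition~\ref{prop:short} holds for $\mathcal A_1$.
Its two short links have the form $L_1\cup\{z,z'\}$ for two different vertices $z\in X_1-x_1=L+y_1$.
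Take one with $z\in L$.
The edge $zz'$ is incident with $X_1$, so it belongs to $M^{vy_1}$.
Since $z\in L$, it also belongs to $M$ and to $M^{ux_2}$.
By Lemma~\ref{lem:short}(iii) for $\mathcal A_1$, the vertex $z'$ is adjacent to $y_2$.
As $v$ is a hole of $M$, we have $z'\ne v$, and so $z'\in Z_2$.

Now apply Proposition~\ref{prop:short} to $\mathcal A_2$.
It gives a matching, admissible for $\mathcal A_2$, with an outer hole and a short link.
This matching contains $zz'$, since $z\in X_2-y_2$.
By Lemma~\ref{lem:exit}, some set meets $L_2$ and avoids the link.
This is impossible, because a short link for $\mathcal A_2$ contains $L_2$.
Thus $L\subseteq A$ for every minimum anchor.

Every minimum anchor has a short link, so Lemma~\ref{lem:short}(ii) now shows that its hole $u$ has exactly one neighbor in $A$.
This rules out alternative (a). Hence (b) holds, and $m=\delta-1$.

Next we show that $|A|=2$.
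Let $X=L\cup\{x,y\}$ be a short link for $(v,y)$ with respect to an admissible matching $M$, and consider the graph $G-M^{vy}$.
Since $(M^{vy},x,X)$ is a minimum anchor, $y$ is the only neighbor of $x$ in $X$.
The vertex $y$ has no neighbor in $L$, because $L\subseteq A-x$ and $y\notin N[A]$.
The vertex $u$ has none by the definition of $L$.
Thus the closed neighborhood of $L$ has at most $|X|+k-3=|L|+k-1$ vertices.
By~\eqref{eq:conn}, $L=\varnothing$, and so $|A|=|X|=2$.

Write $u_0,u_1,u_2,u_3$ for $u,x,y,v$.
The closed neighborhood of $\{u_1,u_2\}$ in $G-M^{vy}$ is the disjoint union of $\{u_0,u_1,u_2\}$ and a set $T$ of $k-1$ vertices, and it does not contain $u_3$.
Since $\delta\ge k+1$,
\begin{equation}\label{eq:cycle}
N_G(u_i)=T\cup\{u_{i-1},u_{i+1}\}
\end{equation}
for $i=1,2$.
Now $(M^{vy},u_1,\{u_1,u_2\})$ is a minimum anchor in which the mate of $u_2$ is $u_3$.
The same argument applied to this anchor gives a vertex $u_4$ such that~\eqref{eq:cycle} holds for $i=2,3$.
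The set $T$ does not change, since it equals $N_G(u_2)\setminus\{u_1,u_3\}$.
Continuing, we obtain an infinite walk $u_0u_1u_2\cdots$ in $G-T$ such that $u_{i-1}\ne u_{i+1}$ and~\eqref{eq:cycle} holds for all $i\ge1$.
This walk contains a cycle all of whose vertices have degree $2$ in $G-T$.
As $|T|=k-1$, the graph $G-T$ is connected, so it is this cycle.
Therefore $G$ is the join of a cycle and the graph induced by $T$.
In particular, $\delta=k+1$, $m=k$, and $n\ge2m+2=2k+2$.

Conversely, let $G$ be the join of a cycle and a graph on $k-1$ vertices, with $n\ge2k+2$.
As noted in~\cite{lzfm,hk}, a $k$-removable matching contains at most one edge of the cycle and at most $k-1$ other edges.
Hence $m\le k$, so~\eqref{eq:small} holds, and the argument above gives $m=k$.
\end{proof}

%=======================================================================
\section{A further question}\label{sec:questions}
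%=======================================================================

Clay and Jord\'an~\cite{cj} proved that a $k$-edge-connected graph with at least $2m$ vertices and minimum degree at least $k+m$ has an $m$-matching whose deletion preserves $k$-edge-connectivity.
For $k\ge2$, the exceptions in Theorem~\ref{thm:main} are caused by vertex cuts, and edge cuts may behave better.

\begin{question}
Let $k\ge2$, and let $G$ be a $k$-edge-connected graph of order $n$ with $\delta(G)\ge k+1$.
Must $G$ have a matching $M$ of size $\min\{\delta(G),\lfloor n/2\rfloor\}$ such that $G-M$ is $k$-edge-connected?
\end{question}

\end{document}
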